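# A short proof of the scaling limits of slightly subcritical frozen percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth, Szőke and Yeo proved an Ornstein–Uhlenbeck limit and a tempered stable limit for the window process of mean-field frozen percolation, for lightning rates $(\ln n)^{4/3}n^{-1/3}\ll\lambda_n\ll1$. We deduce both limits from Donsker's theorem by a short pathwise argument. We regard time as a function of the fraction of dead vertices, which makes the dynamics linear apart from one running maximum. The proof needs no estimates on component sizes. It covers the whole range $n^{-1/3}\ll\lambda_n\ll1$, as those authors conjectured.

## 1. The theorem

Start with $n$ isolated vertices, all alive. Each pair of alive vertices is joined by an edge at rate $1/n$. Each alive vertex is struck by lightning at rate $\lambda=\lambda_n$, and a strike kills its whole component. Let $A_n(u)$ be the number of vertices alive at time $u$.

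The *window process* is $W_n(u)=uA_n(u)/n$. The *window curve* is $w_n(u)=uq_n(u)$, where
$$q_n'(u)=-\frac{\lambda q_n(u)}{1-uq_n(u)},\qquad q_n(0)=1. \tag{1}$$
Put $t_n^c=\min\{u:w_n(u)=1-4\lambda\}$. We write $\mathbb D$ for Skorokhod space with the $J_1$ topology, and $B$ for a two-sided standard Brownian motion.

**Theorem.** *Suppose that $\lambda\to0$ and $n\lambda^3\to\infty$. Let $t_n\to t\in[1,\infty)$ with $(t_n-t_n^c)/\lambda\to\infty$, and let $0<S<\infty$.*

*(i) The processes*
$$Z_n(s)=\sqrt{n\lambda}\,\big(W_n(t_n+\lambda s)-w_n(t_n+\lambda s)\big)$$
*converge in law in $\mathbb D[-S,S]$ to the stationary solution of $dZ=-t^{-2}Z\,ds+t^{-1}\,dB$.*

*(ii) The processes*
$$U_n(s)=n\lambda^2\Big(W_n\Big(t_n+\frac{s}{n\lambda^2}\Big)-W_n(t_n)\Big)$$
*converge in law in $\mathbb D[0,S]$ to $(s-D(s))/t$. Here $D$ is the driftless subordinator with Lévy measure $(2\pi)^{-1/2}y^{-3/2}e^{-y/2}\,dy$.*

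### Previous work

Ráth [5] introduced the model and proved that $W_n(u)\to u\wedge1$ in probability when $1/n\ll\lambda\ll1$. Under the stronger assumption $\lambda\gg(\ln n)^{4/3}n^{-1/3}$, parts (i) and (ii) are the two main results of Ráth, Szőke and Yeo [7, Theorems 2.22 and 2.25]. They conjectured that the logarithm is unnecessary [7, Remark 2.12].

To our knowledge theirs is the only previous proof. It occupies six sections and an appendix, and it uses:

- moment asymptotics and a generating identity for Erdős–Rényi components, taken from [6];
- a comparison analysis of the nonlinear equation (1);
- a Grönwall argument before $t_n^c$, and a generator expansion and an exponential Lyapunov function after it;
- separate proofs of tightness and of finite-dimensional convergence for each limit.

### What is new

We give a proof that uses none of these ingredients, and we remove the logarithm. The proof rests on three observations.

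1. The inverse function of $1-q_n$ solves a linear equation, so it is explicit.
2. The ordered death times solve the same equation with two extra terms: a sum of independent variables, and a nonnegative remainder.
3. One deterministic inequality, (10) below, shows that the remainder is negligible.

The recursion for the death times (Lemma 1) is a form of the rigid representation of Martin and Ráth [4]. We prove it directly, in the manner of Sellke's construction for epidemics [8]. The inversion at the end of Section 4 follows Vervaat [9], and Lemma 4 is a standard type of excursion argument (compare [1]). Donsker's theorem is used in a similar spirit for the giant component in [3].

### Tools and conventions

Besides basic properties of Brownian motion, we use three textbook results. See [2] for the first and third.

- *Donsker's theorem.* For i.i.d. $\zeta_i$ with mean $0$ and variance $1$, $L^{-1/2}\sum_{1\le i\le Lr}\zeta_i\Rightarrow B(r)$ in $\mathbb D[0,\infty)$ as $L\to\infty$.
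- *Doob's inequality.* For a martingale $M$, $\mathbb E\max_{k\le N}M_k^2\le4\,\mathbb EM_N^2$.
- *Skorokhod's representation.* Convergence in law in a Polish space can be realized as almost sure convergence.

Convergence in $\mathbb D$ to a continuous function is locally uniform convergence. Throughout, $n$ is large and is often omitted from the notation. We put
$$m=\sqrt{n\lambda^3}\to\infty,\qquad x_*=1-1/t,$$
and we fix $b\in(x_*,1)$.

## 2. The death times

Let $\tau_0\le\dots\le\tau_{n-1}$ be the death times of the $n$ vertices, and put $\tau_{-1}=0$.

**Lemma 1.** *There are i.i.d. exponential variables $\xi_0,\dots,\xi_{n-1}$ of mean one such that*
$$\tau_k=\max\Big\{\tau_{k-1},\ \frac1\lambda\Big(\sum_{i=0}^{k}\frac{\xi_i}{n-i}-\frac1n\sum_{i=0}^{k-1}\tau_i\Big)\Big\},\qquad 0\le k<n.$$

*Proof.* Build the model from independent exponential clocks: a lightning time $L_v$ of rate $\lambda$ for each vertex, and an edge time $e_{vw}$ of rate $1/n$ for each pair. We find the dead vertices one at a time. Start at time $u=0$ with an empty queue, and proceed as follows.

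- While the queue is empty, increase $u$ continuously, watching the clocks $L_v$ of all unfound vertices $v$.
- Otherwise keep $u$ fixed and *process* the first vertex $w$ in the queue. To do so, increase a variable $a$ from $0$ to $u$, watching the clocks $e_{vw}$ of all unfound $v$. Then remove $w$ from the queue.

When a watched clock rings, meaning $L_v=u$ or $e_{vw}=a$, the vertex $v$ is *found* and joins the end of the queue. This procedure is a breadth-first search of each struck component. Hence each vertex is found while $u$ equals its death time.

Let the *exposure* $P$ start at $0$ and grow by $\lambda\,du$ in the first mode and by $da/n$ in the second. At every moment one clock is watched for each unfound vertex, and it rings at rate one per unit of exposure. No stretch of any clock is watched twice.

By lack of memory, given the history up to the moment when $k$ vertices have been found, the further exposure until the next find is exponential with rate $n-k$. Call it $\xi_k/(n-k)$. Then the $\xi_k$ are i.i.d. exponentials of mean one.

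Suppose that $k$ vertices have been found. Until the next find, $u$ behaves as follows. It stays at $\tau_{k-1}$ until all $k$ vertices have been processed. After that it increases according to
$$P=\lambda u+\frac1n\sum_{i=0}^{k-1}\tau_i,$$
because processing a vertex with death time $\tau_i$ uses exposure $\tau_i/n$. The next find occurs at $P=\sum_{i=0}^k\xi_i/(n-i)$, which gives the recursion. ∎

For $0\le x<1$ define
$$\tau(x)=\tau_{\lfloor nx\rfloor},\qquad H(x)=\sum_{0\le i\le nx}\frac{\xi_i}{n-i},\qquad \sigma(x)=\frac1\lambda\Big(H(x)-\int_0^x\tau\Big). \tag{2}$$
The function $\sigma$ decreases on each interval $[k/n,(k+1)/n)$. So Lemma 1 says that
$$\tau(x)=\max_{0\le z\le x}\sigma(z). \tag{3}$$
The fraction of dead vertices, $X(u)=1-A_n(u)/n$, is therefore
$$X(u)=\inf\{x:\tau(x)>u\}=\inf\{x:\sigma(x)>u\}, \tag{4}$$
where the infimum of the empty set is taken to be $1$.

## 3. The curve and the noise

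The deterministic counterpart of $H$ is $h(x)=-\ln(1-x)$. That of $\tau$ is the solution $\theta$ on $[0,1)$ of
$$\lambda\theta(x)+\int_0^x\theta=h(x),\qquad\text{that is,}\qquad \lambda\theta'+\theta=h',\quad\theta(0)=0. \tag{5}$$
Explicitly,
$$\theta(x)=\int_0^{x/\lambda}e^{-\ell}h'(x-\lambda\ell)\,d\ell,\qquad \theta'(x)=\frac{e^{-x/\lambda}}{\lambda}+\int_0^{x/\lambda}e^{-\ell}h''(x-\lambda\ell)\,d\ell. \tag{6}$$
Since $\theta'>0$, equation (5) gives $h/(1+\lambda)\le\theta<h'$. In particular $\theta$ is an increasing bijection from $[0,1)$ to $[0,\infty)$.

By (5), the function $q=1-\theta^{-1}$ satisfies $uq(u)<1$ and $q'=-\lambda/(1/q-u)$. This is equation (1), so
$$q_n=1-\theta^{-1}.$$

**Lemma 2.** *Let $x_n=\theta^{-1}(t_n)$. Then $x_n\to x_*$, $x_n/\lambda\to\infty$, and $\theta'(x_n+\lambda r)\to t^2$ locally uniformly in $r\in\mathbb R$.*

*Proof.* For fixed $x\in(0,1)$, (6) gives $\theta(x)\to(1-x)^{-1}$ and $\theta'(x)\to(1-x)^{-2}$. As $\theta$ is increasing, $x_n\to x_*$.

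By (5), $1-w_n(\theta(x))=\lambda(1-x)\theta'(x)$. Thus $x^c=\theta^{-1}(t_n^c)$ is the first root of $(1-x)\theta'(x)=4$. The left side equals $1/\lambda$ at $x=0$ and tends to $2$ at $x=1/2$. Hence $x^c<1/2$, and
$$\lambda^{-1}e^{-x^c/\lambda}\le\theta'(x^c)\le8.$$
It follows from (6) that $\theta'\le8+h''(b)$ on $[x^c,b]$. So the assumption $(t_n-t_n^c)/\lambda\to\infty$ forces $(x_n-x^c)/\lambda\to\infty$. Consequently $x_n/\lambda\to\infty$ and $\lambda^{-1}e^{-x_n/\lambda}\to0$.

Dominated convergence in (6) now gives $\theta'(x_n+\lambda r_n)\to h''(x_*)=t^2$ for every bounded sequence $r_n$. ∎

Define the noise by $\eta(x)=(H-h)(x\wedge b)$ for $x\ge0$, and $\eta(x)=0$ for $x<0$. Its rescaled increments are
$$B^{y,a}(r)=\sqrt{n/a}\,\big(\eta(y+ar)-\eta(y)\big),\qquad r\in\mathbb R.$$

**Lemma 3.** *Let $y_n\ge0$ and $a_n>0$ be deterministic, with $y_n\to x_*$, $a_n\to0$ and $na_n\to\infty$. Then $B^{y_n,a_n}\Rightarrow tB$ on $[0,\infty)$, and also on $\mathbb R$ if $y_n/a_n\to\infty$. Moreover, the variables*
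$$K_n=\sup_{r\in\mathbb R}\frac{|B^{y_n,a_n}(r)|}{1+|r|}$$
*are tight.*

*Proof.* Comparing $\sum 1/(n-i)$ with an integral gives, uniformly in $x$,
$$\eta(x)=\sum_{0\le i\le n(x\wedge b)}\frac{\xi_i-1}{n-i}+O(1/n).$$
So on each side of $r=0$, up to a uniform error $o(1)$, $B^{y_n,a_n}(r)$ is a partial sum of at most $na_n|r|+1$ independent centred terms
$$\pm(na_n)^{-1/2}\,\frac{n}{n-i}\,(\xi_i-1).$$
For bounded $r$ the weights $n/(n-i)$ tend uniformly to $t$. By Doob's inequality we may replace them by $t$, and Donsker's theorem gives the convergence. For $r<0$, the condition $y_n/a_n\to\infty$ ensures that the sum is not cut off at $i=0$.

All the weights are at most $1/(1-b)$. Doob's inequality therefore gives $\mathbb E\sup_{|r|\le2^j}B^{y_n,a_n}(r)^2\le C2^j$ for $j\ge0$, with $C$ independent of $n$ and $j$. Hence $\mathbb EK_n^2\le\sum_{j\ge0}4^{1-j}C2^j=8C$. ∎

## 4. Proof of part (i)

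**Step 1: a linear equation.** Extend $\tau,\sigma,\theta$ by zero to $x<0$. For $x=x_n+\lambda r\le b$, set
$$V_n(r)=\sqrt{n\lambda}\,(\tau-\theta)(x),\qquad \rho_n(r)=\sqrt{n\lambda}\,(\tau-\sigma)(x)\ge0.$$
These are defined for $r\le(b-x_n)/\lambda$, and this bound tends to infinity. Write $B_n=B^{x_n,\lambda}$.

Subtracting (5) from the equation for $\sigma$ in (2), and multiplying by $\sqrt{n/\lambda}$, gives
$$V_n(r)+\int_{-\infty}^rV_n=B_n(r)+\rho_n(r)+\sqrt{n/\lambda}\,\eta(x_n). \tag{7}$$
Call the right side $G(r)$. The integral $J(r)=\int_{-\infty}^rV_n$ solves $J'+J=G$ almost everywhere and vanishes near $-\infty$. Thus $J(r)=\int_0^\infty e^{-v}G(r-v)\,dv$. Define the linear operator
$$\Phi f(r)=f(r)-\int_0^\infty e^{-v}f(r-v)\,dv.$$
Then $V_n=G-J=\Phi G$. Since $\Phi$ annihilates constants,
$$V_n=\Phi B_n+\Phi\rho_n. \tag{8}$$
Because $\rho_n\ge0$, it follows that
$$V_n\le\Phi B_n\quad\text{at every zero of }\rho_n. \tag{9}$$

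**Step 2: an inequality for the remainder.** We claim that for every $r\le(b-x_n)/\lambda$ there is an $\ell\ge0$ such that
$$0\le\rho_n(r)\le B_n(r-\ell)-B_n(r)+\ell\,\Phi B_n(r-\ell)-\frac m2\,\ell^2. \tag{10}$$
If $x=x_n+\lambda r<0$, take $\ell=0$. Otherwise use (3) to choose $z=x-\lambda\ell\in[0,x]$ with $\sigma(z)=\tau(x)$. Then $\tau$ is constant on $[z,x]$, and $\rho_n(r-\ell)=0$.

Since $h'\ge\theta$ and $h''\ge1$, we have $h(x)-h(z)\ge(x-z)\theta(z)+\frac12(x-z)^2$. Therefore, by (2),
$$\begin{aligned}
\lambda(\tau-\sigma)(x)&=\lambda\big(\sigma(z)-\sigma(x)\big)=H(z)-H(x)+(x-z)\tau(z)\\
&\le\eta(z)-\eta(x)+(x-z)(\tau-\theta)(z)-\tfrac12(x-z)^2.
\end{aligned}$$
Multiplying by $\sqrt{n/\lambda}$ and applying (9) at $r-\ell$ proves (10).

**Step 3: the remainder vanishes.** By Lemmas 2 and 3, $B_n\Rightarrow tB$ on $\mathbb R$, and the corresponding $K_n$ are tight. It suffices to prove (i) along subsequences on which $(B_n,K_n)$ converges in law. By Skorokhod's representation we may then assume that, almost surely,
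$$B_n\to tB\ \text{ locally uniformly},\qquad |B_n(r)|\le K(1+|r|)\ \text{ for all }n\text{ and }r,$$
for some finite random $K$. The path $B_n$ determines $\eta$, hence $\tau$ on $[0,b]$ and $X\wedge b$, so these are defined on the same probability space. We now argue for a fixed outcome.

The growth bound gives $|\Phi B_n(r)|\le3K(1+|r|)$. With $a=1+|r|$, the first three terms on the right of (10) sum to at most
$$K(2a+\ell)+3K\ell(a+\ell)\le5K(a+\ell)^2\le10K(a^2+\ell^2).$$
So, as soon as $m\ge40K$,
$$\rho_n(r)+\frac m4\,\ell^2\le10K(1+|r|)^2. \tag{11}$$
Since $m\to\infty$, this shows that $\ell\to0$ uniformly for bounded $r$. Returning to (10), and using the continuity of $B$, we get $\rho_n\to0$ locally uniformly.

Both $B_n$ and, by (11), $\rho_n$ are bounded by a fixed polynomial in $|r|$. Dominated convergence in (8) therefore yields
$$V_n\to V:=t\,\Phi B\quad\text{locally uniformly}. \tag{12}$$

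**Step 4: inversion.** Put $\varepsilon=(n\lambda)^{-1/2}=\lambda/m$. For $|s|\le S$, let $u=t_n+\lambda s$ and $y=\theta^{-1}(u)=1-q_n(u)$. Lemma 2 gives $y=x_n+\lambda(s/t^2+o(1))$. By Lemma 2 and (12),
$$\frac{\tau(y+c\varepsilon)-u}{\varepsilon}=\frac{\theta(y+c\varepsilon)-\theta(y)}{\varepsilon}+V_n\big(s/t^2+o(1)\big)=t^2c+V(s/t^2)+o(1),$$
uniformly for $|s|\le S$ and bounded $c$.

Fix $\gamma>0$ and take $c_\pm=-t^{-2}V(s/t^2)\pm\gamma$. For large $n$ we get $\tau(y+c_-\varepsilon)<u<\tau(y+c_+\varepsilon)$ for all $|s|\le S$. Since $\tau$ is nondecreasing, (4) gives $c_-\le(X(u)-y)/\varepsilon\le c_+$. Hence, uniformly on $[-S,S]$,
$$Z_n(s)=u\,\frac{y-X(u)}{\varepsilon}\longrightarrow\frac{V(s/t^2)}{t}=\Phi B(s/t^2).$$

Integration by parts gives $\Phi B(r)=\int_{-\infty}^re^{-(r-v)}\,dB(v)$. So the limit is a continuous centred Gaussian process with covariance $\frac12e^{-|s-s'|/t^2}$. This is the stationary Ornstein–Uhlenbeck process in (i). ∎

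## 5. Proof of part (ii)

On the finer scale, $\sigma$ will converge to a Brownian motion with drift, and $X$ is its first-passage process by (4).

Put $\delta=1/(n\lambda^2)=\lambda/m^2$ and $Y=X(t_n)$. At $x=x_n+\lambda r$, equation (5) gives $(h'-\tau)(x)/\lambda=\theta'(x)-V_n(r)/m$. So part (i), Lemma 2 and (12) imply that, in probability,
$$\frac{Y-x_n}{\lambda}\to0,\qquad \sup_{|x-x_n|\le\lambda}\Big|\frac{h'(x)-\tau(x)}{\lambda}-t^2\Big|\to0. \tag{13}$$

For $r\ge0$ define $f_n(r)=\delta^{-1}\big(\sigma((Y+\delta r)\wedge b)-t_n\big)$. For bounded $r$ we have $Y+\delta r<b$ with probability tending to one. In that case (2) and the identity $1/(\lambda\delta)=\sqrt{n/\delta}$ give
$$f_n(r)=f_n(0)+B^{Y,\delta}(r)+\frac1\delta\int_Y^{Y+\delta r}\frac{h'-\tau}{\lambda}.$$
We treat the three terms in turn.

- By (3) and (4), $\sigma(Y)=\tau(Y)$, which is the first death time after $t_n$. Given $Y$, the wait $\tau(Y)-t_n$ is exponential with rate $n\lambda(1-Y)$. Thus $f_n(0)$ has conditional mean $\lambda/(1-Y)$, and it tends to $0$ in probability.
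- By Lemma 1, the event $\{Y=k/n\}=\{\tau_{k-1}\le t_n<\tau_k\}$ depends only on $\xi_0,\dots,\xi_k$. The process $B^{k/n,\delta}$ on $[0,\infty)$ depends only on the later $\xi_i$. Since $Y\to x_*$ in probability, conditioning on $Y$ and applying Lemma 3 gives $B^{Y,\delta}\Rightarrow tB$ on $[0,\infty)$.
- Since $\delta=o(\lambda)$, (13) shows that the last term tends to $t^2r$, locally uniformly in probability.

Therefore
$$f_n\Rightarrow f,\qquad f(r)=t^2r+tB(r). \tag{14}$$

Let $F_n(s)=\inf\{r\ge0:f_n(r)>s\}\in[0,\infty]$, and define $F$ from $f$ in the same way.

**Lemma 4.** *Almost every path $f$ has the following property. If càdlàg functions $f_n$ converge to $f$ locally uniformly, then $F_n\to F$ in $\mathbb D[0,S]$.*

*Proof.* Almost surely $F$ is finite, vanishes on $(-\infty,0]$, and is continuous at $S$. Also, almost surely,
$$f<s\ \text{ on }\ (F(s-),F(s))\qquad\text{for every }s>0. \tag{15}$$
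To see this, let $p>0$ be rational, and let $T_p$ be the first time in $[p,\infty)$ at which $f$ equals $\max_{[0,p]}f$. By the strong Markov property, $f$ exceeds this value immediately after $T_p$. If $F(s-)<p<F(s)$, the value is $s$, so $T_p=F(s)$. This proves (15).

For each $\gamma>0$ and large $n$, uniform convergence gives $F(s-\gamma)\le F_n(s)\le F(s+\gamma)$ on $[0,S]$. Hence, for $v_n\in[0,S]$,
$$v_n\to s\quad\Longrightarrow\quad F(s-)\le\liminf F_n(v_n)\le\limsup F_n(v_n)\le F(s). \tag{16}$$

Suppose that $F$ jumps at $s\in(0,S)$ from $a$ to $c$, so that $f(a)=s$. Put $s^{(n)}=\sup_{[0,(a+c)/2]}f_n$, which tends to $s$. For small $\gamma$ and large $n$, (15) gives $f_n<f_n(a)$ on $[a+\gamma,c-\gamma]$. The running supremum of $f_n$ then equals $s^{(n)}$ throughout this interval. Thus
$$\limsup F_n(s^{(n)}-)\le F(s-),\qquad\liminf F_n(s^{(n)})\ge F(s). \tag{17}$$

Now fix $\gamma>0$. Let $\kappa_n$ be the increasing piecewise linear bijection of $[0,S]$ that interpolates $s\mapsto s^{(n)}$ at the finitely many jumps of $F$ larger than $\gamma$. It tends uniformly to the identity.

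Take any sequence $v_n\to s$ in $[0,S]$. If $s$ is one of these jump points, then by (16) and (17) both $F_n(\kappa_n(v_n))$ and $F(v_n)$ tend to $F(s-)$ along $v_n<s$, and to $F(s)$ along $v_n\ge s$. Otherwise (16) puts all their limit points in $[F(s-),F(s)]$, which has length at most $\gamma$. By compactness,
$$\limsup_n\,\sup_{[0,S]}|F_n\circ\kappa_n-F|\le\gamma.$$
Since $\gamma$ is arbitrary, the Skorokhod distance tends to $0$. ∎

By (14), Skorokhod's representation and Lemma 4, $F_n(S)$ is finite with probability tending to one, and $F_n\Rightarrow F$ in $\mathbb D[0,S]$.

Since $\sigma\le t_n$ on $[0,Y)$, equation (4) gives $X(t_n+\delta s)=Y+\delta F_n(s)$ whenever $s\ge 0$ and $F_n(s)<\infty$. As $1-Y\to1/t$ in probability, we conclude that
$$U_n(s)=s(1-Y)-(t_n+\delta s)F_n(s)\ \Rightarrow\ \frac{s-t^2F(s)}{t}\qquad\text{in }\mathbb D[0,S].$$

It remains to identify $t^2F$. By Brownian scaling it has the law of the first-passage process of $r+B(r)$, which is a subordinator by the strong Markov property. For $\beta>0$ put $\alpha=\sqrt{1+2\beta}-1$. Optional stopping of the martingale $e^{\alpha(r+B(r))-\beta r}$ gives $\mathbb Ee^{-\beta t^2F(s)}=e^{-\alpha s}$.

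Finally, the formula $\int_0^\infty(1-e^{-cy})y^{-3/2}\,dy=2\sqrt{\pi c}$, applied with $c=\beta+\frac12$ and with $c=\frac12$, gives
$$\alpha=\int_0^\infty(1-e^{-\beta y})\,\frac{y^{-3/2}e^{-y/2}}{\sqrt{2\pi}}\,dy.$$
So $t^2F$ has the law of $D$, which proves (ii). ∎
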